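\documentclass{amsart}
\usepackage{amssymb}

\title{The exact domain of meromorphic continuation of Goldbach generating functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}
\newtheorem{Cor}{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\begin{abstract}
We determine the domain of meromorphic continuation of the Goldbach generating function of two $L$-functions, assuming neither a Riemann hypothesis nor any independence of zeros. The result covers all $L$-functions of degree one or two in the Selberg class, as well as functions for which the domain is not a half-plane. Using the recent proof of the Riemann hypothesis for $\zeta$, we also obtain the natural boundary of every Waring--Goldbach series, and the true order of the error in the mean number of representations as a sum of three or more primes.
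\end{abstract}

\maketitle

\section{Introduction and Results}

Let $G_r(n)=\sum_{n_1+\dots+n_r=n}\Lambda(n_1)\cdots\Lambda(n_r)$, where $r\geq2$. Egami and Matsumoto \cite{EM} studied the series
\[
\Phi_r(s)=\sum_{n=1}^\infty\frac{G_r(n)}{n^s}
\]
and conjectured that $\Re s=r-1$ is its natural boundary. The singularities should come from the sums $\rho+\rho'$ of two zeros of $\zeta$, and the difficulty is to show that their contributions do not cancel. This has been done under one of the following unproved hypotheses on ordinates of zeros, the first of which goes back to Fujii.
\begin{itemize}
\item[(I)] If $\gamma_1+\gamma_2=\gamma_3+\gamma_4\neq0$, then $\{\gamma_1,\gamma_2\}=\{\gamma_3,\gamma_4\}$.
\item[(II)] There is an $\alpha<\pi/2$ such that $|\gamma_1+\gamma_2-\gamma_3-\gamma_4|\geq\exp(-\alpha\sum|\gamma_j|)$ whenever $\gamma_1+\gamma_2\neq0$ and $\{\gamma_1,\gamma_2\}\neq\{\gamma_3,\gamma_4\}$.
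\end{itemize}
Egami and Matsumoto deduced the case $r=2$ from (II) and the Riemann hypothesis (RH). Bhowmik and Schlage-Puchta \cite{BS} then obtained the following result, in which $\sigma_0$ is the upper limit of the real parts of the zeros of $\zeta$.

\begin{theo}[\cite{BS}]\label{thm:old}
Under RH and {\rm(I)}, the line $\Re s=r-1$ is the natural boundary of $\Phi_r$. Under {\rm(II)}, the domain of meromorphic continuation of $\Phi_2$ contains $\{\Re s>2\sigma_0\}$ and is contained in $\{\Re s>1\}$.
\end{theo}

Random and function field analogues are treated in \cite{BM} and \cite{EM2}. Very recently Alp\"oge and Claude proved that no Dirichlet $L$-function, $\zeta$ included, vanishes in $\Re s>1/2$; see \cite{Banks,Liu}. Their theorem does not give (I) or (II), and it does not cover, for instance, the $L$-functions of general cusp forms. We use it only for Corollary~\ref{cor:WG}, Theorem~\ref{thm:error} and one example.

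Our aim is to find the domain exactly, with neither RH nor independence, for a class of functions in which RH can actually fail. We call a somewhere convergent Dirichlet series $F(s)=1+\sum_{n\geq2}a_nn^{-s}$ \emph{admissible with centre} $c\in(0,1/2]$ if it has the following properties.
\begin{itemize}
\item[(A1)] $F$ is meromorphic on $\C$ with finitely many poles, and has polynomial growth in every vertical strip.
\item[(A2)] There are $Q>0$, $m\geq1$, $\lambda_\nu>0$, $\mu_\nu\in\C$ and $|\omega|=1$ such that $\xi(s)=Q^s\prod_{\nu=1}^m\Gamma(\lambda_\nu s+\mu_\nu)F(s)$ satisfies $\xi(s)=\omega\,\overline{\xi(2c-\bar s)}$.
\item[(A3)] For each fixed $\sigma>c$, the number of zeros $\beta+i\gamma$ of $F$ with $\beta>\sigma$ and $|\gamma|\leq T$ is $\Oh(T)$.
\end{itemize}
Zeros are always counted with multiplicity. Every function in the Selberg class of degree one or two is admissible with centre $1/2$. Indeed, its mean square on each line $\Re s=\sigma>1/2$ is bounded by Potter's theorem \cite{Po}, and this implies the Bohr--Landau estimate (A3) as in \cite[\S9.15]{Ti}. Products of admissible functions with a common centre are admissible. For a positive integer $k$, the function $F(ks)$ is admissible with centre $c/k$.

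Fix $T_F\geq1$ such that neither $F$ nor the gamma factors have poles in $|\Im s|>T_F$, and call the zeros $\rho=\beta+i\gamma$ with $|\gamma|>T_F$ non-trivial. They lie in a vertical strip, they are symmetric about $\Re s=c$, and there are infinitely many of them (Lemma~\ref{lem:Littlewood}). Put
\[
\sigma_F=\limsup_{|\gamma|\to\infty}\beta\geq c,\qquad -\frac{F'}{F}(s)=\sum_n\frac{\Lambda_F(n)}{n^s}.
\]
For admissible $F_1,\dots,F_r$ with centres $c_j$ we write $\sigma_j=\sigma_{F_j}$ and
\[
\Phi(s;F_1,\dots,F_r)=\sum_{n_1,\dots,n_r}\frac{\Lambda_{F_1}(n_1)\cdots\Lambda_{F_r}(n_r)}{(n_1+\dots+n_r)^s}.
\]
We say that a domain is \emph{the domain of meromorphic continuation} of such a series if the series continues meromorphically to it, but along no path which starts far to the right and leaves it.

Let $S$ be the set of sums $\rho+\rho'$ of a non-trivial zero of $F_1$ and a non-trivial zero of $F_2$, and let $S'$ be the set of accumulation points of $S$. We denote by $\D(F_1,F_2)$ the component of $\C\setminus S'$ which contains a right half-plane.

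\begin{theo}\label{thm:main}
Let $F_1,F_2$ be admissible, with $\sigma_1<1+c_2$ and $\sigma_2<1+c_1$.
\begin{enumerate}
\item The domain of meromorphic continuation of $\Phi(s;F_1,F_2)$ is $\D(F_1,F_2)$.
\item We have
\[
\{\Re s>\sigma_1+\sigma_2\}\subseteq\D(F_1,F_2)\subseteq\{\Re s>\max(\sigma_1+c_2,\sigma_2+c_1)\}.
\]
\item The series cannot be continued to any point of the line $\Re s=c_1+c_2$. It is meromorphic to the right of this line if and only if $\sigma_1=c_1$ and $\sigma_2=c_2$, and in that case the line is its natural boundary.
\end{enumerate}
\end{theo}

The two inequalities in the hypothesis hold whenever $F_1,F_2$ have no zeros in $\Re s>1$. Hence the theorem applies unconditionally to any two functions of degree one or two in the Selberg class, such as $L$-functions of holomorphic newforms. Compared with the second half of Theorem~\ref{thm:old}, it drops (II), replaces $1$ by $\sigma_0+1/2$, and identifies the domain itself. Examples at the end of Section~\ref{sec:main} show that both half-planes in (2) are best possible, and that the domain need not be a half-plane.

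For more than two summands we prove the following.

\begin{theo}\label{thm:many}
Let $r\geq2$.
\begin{enumerate}
\item Let $F$ be admissible with centre $c$ and $\sigma_F<1+c$. Suppose that for some $\Theta\geq c$ the half-plane $\Re s>\Theta$ contains no zero and exactly one pole $b$ of $F$, that $b$ is real, and that $\Theta+\sigma_F<b+c$. Then the domain of meromorphic continuation of the $r$-fold series $\Phi(s;F,\dots,F)$ is $\D(F,F)+(r-2)b$.
\item Let $F_1,\dots,F_r$ be admissible. Suppose that $\Re s>c_j$ contains no zero and exactly one pole $b_j$ of $F_j$, and that $b_j$ is real. Put $\delta_j=b_j-c_j$, and order the functions so that $\delta_1\leq\dots\leq\delta_r$. Then $\Phi(s)=\Phi(s;F_1,\dots,F_r)$ has the natural boundary
\[
\Re s=b_1+\dots+b_r-\delta_1-\delta_2.
\]
For a dense set of points $w$ on this line, $\epsilon\Phi(w+\epsilon)$ has a non-zero limit as $\epsilon\searrow0$.
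\end{enumerate}
\end{theo}

When $b=1$ and $c=1/2$, any $\Theta<3/4$ is enough in part (1). Taking $F_j(s)=\zeta(k_js)$ in part (2), and Dirichlet $L$-functions in Theorem~\ref{thm:main}, we get the next statement from the theorem of Alp\"oge and Claude.

\begin{Cor}\label{cor:WG}
For all $r\geq2$ and all integers $1\leq k_1\leq\dots\leq k_r$, the series
\[
\sum_{n_1,\dots,n_r}\frac{\Lambda(n_1)\cdots\Lambda(n_r)}{(n_1^{k_1}+\dots+n_r^{k_r})^s}
\]
has the natural boundary $\Re s=\sum_{j}\frac1{k_j}-\frac1{2k_{r-1}}-\frac1{2k_r}$. For $r=2$ the same holds when each $\Lambda(n_j)$ is twisted by a primitive Dirichlet character $\chi_j(n_j)$.
\end{Cor}

The conjecture of Egami and Matsumoto is the case $k_1=\dots=k_r=1$.

In \cite{BS} a singularity on the boundary is used to show that the error term
\[
\Delta_r(x)=\sum_{n\leq x}G_r(n)-\frac{x^r}{r!}-H_r(x),\qquad H_r(x)=-r\sum_\rho\frac{x^{\rho+r-1}}{\rho(\rho+1)\cdots(\rho+r-1)},
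\]
is $\Omega(x^{r-1})$. Under RH, Languasco and Zaccagnini \cite{LZ} proved $\Delta_2(x)\ll x\log^3x$, improving on \cite{BS2}, and Nguyen \cite{Ng} proved $\Delta_r(x)\ll x^{r-1}\log^3x$. We show that for $r\geq3$ the lower bound is the truth.

\begin{theo}\label{thm:error}
For every $r\geq3$ we have $\Delta_r(x)\ll_r x^{r-1}$.
\end{theo}

The preprint \cite{Ng} also states that $\Delta_r(x)=\Omega(x^{r-1}\log\log x)$ for all $r\geq 2$, as a consequence of $G_r(n)=\Omega(n^{r-1}\log\log n)$. The latter holds only for $r=2$, since Vinogradov's theorem gives $G_r(n)\ll n^{r-1}$ for $r\geq3$.

As in \cite{EM,BS}, we start from a double series of partial fractions with poles in $S$. Independence is replaced by the remark that the terms of large height which belong to one point of $S$ essentially point into a common half-plane. This is not enough when $S$ spreads over a region, for Wolff \cite{Wo} showed that an absolutely summable series of partial fractions with non-zero residues can vanish identically outside a disc. To rule this out we prove a local uniqueness lemma, of the type of those due to Beurling, Gonchar and Sibilev (see \cite{RS,Si}).

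The method has limits. We cannot dispense with (A3). We also need the multiplicities of the zeros to be positive, so primes in a general residue class are not covered. Nor do we treat three or more $L$-functions without poles.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Sums over $\rho$ run over non-trivial zeros. For admissible $F$ and $t>0$ set
\[
E_F(t)=\sum_n\Lambda_F(n)e^{-nt},\qquad Z_F(t)=\sum_\rho\Gamma(\rho)t^{-\rho},
\]
and abbreviate $E_j=E_{F_j}$, $Z_j=Z_{F_j}$. Put $\M g(s)=\int_0^1g(t)t^{s-1}\,dt$. If $g(t)\ll t^{-a}$ on $(0,1]$, then $\M g$ is holomorphic in $\Re s>a$. Since $E_j$ decays exponentially at infinity, Euler's integral gives
\begin{equation}\label{eq:Mellin}
\Gamma(s)\Phi(s;F_1,\dots,F_r)=\M(E_1\cdots E_r)(s)+\text{an entire function}.
\end{equation}
We call a finite linear combination of functions $t^{-w}(\log t)^j$, with $w\in\C$ and integers $j\geq0$, \emph{elementary}.

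\begin{lemm}\label{lem:explicit}
An admissible $F$ has $\Oh(\log(|T|+2))$ non-trivial zeros with $|\gamma-T|\leq1$. For each $N>0$ there is an elementary $P$ such that
\begin{equation}\label{eq:explicit}
E_F(t)=P(t)-Z_F(t)+\Oh(t^N)\qquad(0<t\leq1).
\end{equation}
Here $P$ is a finite sum of residues of $-\Gamma(z)\frac{F'}{F}(z)t^{-z}$. Furthermore, put
\[
B(s)=\sum_{w\in S}\frac{C(w)}{s-w},\qquad C(w)=\sum_{\rho+\rho'=w}\Gamma(\rho)\Gamma(\rho').
\]
Then $B$ is meromorphic on $\C\setminus S'$, and $\M(E_1E_2)-B$ continues meromorphically to $\C$.
\end{lemm}

\begin{proof}
We have $F(s)\to1$ uniformly as $\Re s\to\infty$. With (A1) and Jensen's formula this gives the first claim. By \cite[\S3.9, Lemma $\alpha$]{Ti} it also gives
\[
\frac{F'}{F}(z)=\sum_{|\gamma-\Im z|\leq1}\frac1{z-\rho}+\Oh(\log|\Im z|)
\]
in any vertical strip, for large $|\Im z|$. In the formula
\[
E_F(t)=-\frac1{2\pi i}\int_{\Re z=a}\Gamma(z)\frac{F'}{F}(z)t^{-z}\,dz,
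\]
which is valid for large $a$, we may therefore move the path to a pole-free line to the left of $\Re z=-N$ and of all non-trivial zeros. In doing so we use horizontal segments on which $F'/F\ll\log^2|\Im z|$. This proves \eqref{eq:explicit}.

By Stirling's formula $\sum|\Gamma(\rho)|<\infty$. Thus $\sum|C(w)|<\infty$, the function $B$ is meromorphic outside $S'$, and termwise integration gives $\M(Z_1Z_2)=B$ for large $\Re s$. Since the zeros have no accumulation point, termwise integration also shows that
\begin{equation}\label{eq:mero}
\text{$\M P$ and $\M(PZ)$ are meromorphic on $\C$}
\end{equation}
whenever $P$ is elementary and $Z$ is a subseries of $Z_F$. Finally, $E_j$ and $Z_j$ are $\Oh(t^{-a})$ with $a$ independent of $N$, so that
\[
E_1E_2-Z_1Z_2=P_1P_2-P_1Z_2-P_2Z_1+\Oh(t^{N-a}).
\]
As $N$ is arbitrary, the last claim follows.
\end{proof}

By \eqref{eq:Mellin} it suffices to study $B$. To locate $S'$ we need a version for curved regions of Littlewood's theorem that the gaps between ordinates of zeros tend to $0$.

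\begin{lemm}\label{lem:Littlewood}
Let $F$ be admissible with centre $c$, and let $a>c$ be such that $|F(s)-1|\leq1/2$ for $\Re s>a$. Let $W$ be a bounded domain which meets the line $\Re s=c$ and the half-plane $\Re s>a$. Then $F$ has a zero in $W+iT$ for every real $T$ of sufficiently large modulus.
\end{lemm}

\begin{proof}
Suppose that there is no zero in $W+iT_n$, where $|T_n|\to\infty$. Let $s^*=2c-\bar s$. The set $W\cup W^*$ is connected, and by (A2) the functions
\[
u_n(s)=\frac{\log|F(s+iT_n)|}{\log|T_n|}
\]
are harmonic on it for large $n$. They are uniformly bounded above by (A1), and they tend to $0$ where $\Re s>a$. By Harnack's inequality and the identity theorem they tend to $0$ on all of $W\cup W^*$. But if $s\in W$ and $\Re s>a$, then (A2) and Stirling's formula give $u_n(s^*)\to2(\Re s-c)\sum\lambda_\nu>0$, a contradiction.
\end{proof}

From now on we write $\D=\D(F_1,F_2)$ and $\tau=\max(\sigma_1+c_2,\sigma_2+c_1)$.

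\begin{lemm}\label{lem:domain}
We have $\{\Re s>\sigma_1+\sigma_2\}\subseteq\D\subseteq\{\Re s>\tau\}$.
\end{lemm}

\begin{proof}
If distinct sums $\rho_n+\rho_n'$ converge, then $|\gamma_n|,|\gamma_n'|\to\infty$, so the limit has real part at most $\sigma_1+\sigma_2$. This is the first inclusion.

Suppose that the open set $\D$ meets $\Re s\leq\sigma_1+c_2$. As $S$ has no accumulation point in $\D$, the set $\D\setminus S$ is open and connected. It therefore contains a path $\ell$ from $\Re s<\sigma_1+c_2$ to $\Re s>\sigma_1+a$, where $a$ is chosen for $F_2$ as in Lemma~\ref{lem:Littlewood}. Take $\eta>0$ such that the $2\eta$-neighbourhood of $\ell$ misses $S$, and let $W$ be the $\eta$-neighbourhood of $\ell-\sigma_1$. There are zeros $\rho$ of $F_1$ with $|\beta-\sigma_1|<\eta$ and $|\gamma|$ arbitrarily large. For such a zero, Lemma~\ref{lem:Littlewood} provides a non-trivial zero $\rho'$ of $F_2$ in $W-i\gamma$. Then $\rho+\rho'$ is within $2\eta$ of $\ell$, a contradiction. The same argument applies with $F_1$ and $F_2$ interchanged.
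\end{proof}

The next lemma takes the place of hypothesis (I).

\begin{lemm}\label{lem:phase}
For each $A\geq2$ there is an $h^*>0$ with the following property. Let $y\in[-A,A]$, and let $(\alpha_n,\beta_n,\beta_n',h_n)$ be a non-empty, finite or infinite, sequence of real quadruples with
\[
A^{-1}\leq\alpha_n\leq A,\qquad|\beta_n|,|\beta_n'|\leq A,\qquad|\beta_n-\beta_n'|\leq1-A^{-1},\qquad h_n\geq h^*.
\]
Suppose that $\#\{n:h_n\leq h\}\leq Ah^2$ for all $h$. Then
\[
\sum_n\alpha_n\Gamma(\beta_n+ih_n)\Gamma(\beta_n'+iy-ih_n)\neq0.
\]
\end{lemm}

\begin{proof}
Implied constants depend only on $A$. Stirling's formula gives
\begin{multline}\label{eq:Stirling}
\Gamma(\beta+ih)\Gamma(\beta'+iy-ih)\\
=2\pi e^{\pi y/2}h^{\beta+\beta'-1}e^{-\pi h}\,h^{iy}e^{i\pi(\beta-\beta')/2}\big(1+\Oh(h^{-1})\big).
\end{multline}
Let $h_0$ be the least of the $h_n$, and multiply the sum by $h_0^{-iy}$. If $h_n\leq h_0+\sqrt{h_0}$, then $(h_n/h_0)^{iy}=1+\Oh(h_0^{-1/2})$. For large $h^*$, the argument of each such term is therefore at most $\frac\pi2-\frac\pi{4A}$ in modulus. Since one of these terms has $h_n=h_0$, the real part of their sum is $\gg h_0^{-2A-1}e^{-\pi h_0}$. The other terms contribute
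\[
\ll\sum_{j\geq0}(h_0+j)^{2A+1}e^{-\pi(h_0+\sqrt{h_0}+j)}\ll h_0^{2A+1}e^{-\pi h_0-\pi\sqrt{h_0}},
\]
which is smaller if $h^*$ is large.
\end{proof}

Our last lemma takes the place of hypothesis (II). Its proof uses the classical length--area principle.

\begin{lemm}\label{lem:unique}
Let $U$ be an open disc. For $n\geq2$ let $w_n\in U$, not necessarily distinct, and let $d_n\in\C$ satisfy $d_n\ll\exp(-\delta n/\log n)$ for some $\delta>0$. Let $H$ be meromorphic on $U$, and suppose that
\[
\sum_n\frac{d_n}{s-w_n}=H(s)
\]
on a non-empty open set $V\subseteq U$ which contains no $w_n$. Then $\sum_{w_n=w}d_n=0$ for every $w\in U$ which is not a pole of $H$.
\end{lemm}

\begin{proof}
We may assume that $w\notin V$. After a rotation there is a closed rectangle $K=[x_0,x_1]\times J\subset U$ which has $w$ in its interior and its left side in $V$. Let $I_y$ be the horizontal section of $K$ at height $y$, and put
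\[
R(s)=\sum_n\frac{d_n}{s-w_n}-H(s).
\]
By the Borel--Cantelli lemma, almost every $y\in J$ has the following properties: $I_y$ contains no $w_n$ and no pole of $H$, and $|y-\Im w_n|\geq n^{-2}$ for all large $n$. We consider only such $y$. Then $R$ is continuous on $I_y$ and vanishes at its left end.

On a disc which is concentric with $U$, slightly smaller, and contains $K$, the function $H$ is the sum of a rational and a holomorphic function. The Taylor series of the latter converges geometrically on $K$. Truncating this series and the sum over $n$ at the index $N$, we obtain a rational function of degree $\Oh(N)$. On $I_y$ it differs from $R$ by at most $\exp(-\delta N/(2\log N))$ once $N$ is large in terms of $y$. Put $q_k=4^k$ and take for $N$ a large fixed multiple of $kq_k$. This gives rational functions $R_k$, independent of $y$, with $\deg R_k\ll kq_k$ and
\begin{equation}\label{eq:approx}
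|R-R_k|\leq e^{-4q_k}\quad\text{on }I_y
\end{equation}
for all $k\geq k(y)$.

We claim that $R$ vanishes identically on almost every $I_y$. If not, there are $k_0\geq1$ and a set $Y\subseteq J$ of positive measure such that, for all $y\in Y$, we have $\max_{I_y}|R|>2e^{-q_{k_0}}$ and \eqref{eq:approx} holds for all $k\geq k_0$. For $k\geq k_0$ let
\[
A_k=\{s\in K:\ \Im s\in Y,\ e^{-2q_k}<|R_k(s)|<e^{-q_k}\}.
\]
On $A_k$ we have $\frac12e^{-2q_k}<|R|<2e^{-q_k}$, so these sets are pairwise disjoint. For $y\in Y$, the function $|R_k|$ is less than $e^{-2q_k}$ at the left end of $I_y$ and exceeds $e^{-q_k}$ somewhere on $I_y$. Hence
\[
\int_{A_k\cap I_y}\Big|\frac{R_k'}{R_k}\Big|\,dx\geq q_k.
\]
We integrate over $Y$ and apply the Cauchy--Schwarz inequality. Since $R_k$ takes no value more than $\deg R_k$ times, the substitution $z=R_k(s)$ gives
\[
q_k^2|Y|^2\leq|A_k|\iint_{A_k}\Big|\frac{R_k'}{R_k}\Big|^2
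\leq|A_k|\deg R_k\iint\limits_{e^{-2q_k}<|z|<e^{-q_k}}\frac1{|z|^2}
=2\pi q_k|A_k|\deg R_k.
\]
Here $|Y|$ is a length, $|A_k|$ is an area, and the double integrals are taken with respect to area. Thus $|A_k|\gg1/k$. This is impossible for disjoint subsets of $K$, and the claim is proved.

So $R=0$ almost everywhere on $K$. The series defining $R$ converges in $L^1(K)$. Applying $\partial/\partial\bar s$ in the sense of distributions, we find that the measure which has mass $d_n$ at $w_n$ for each $n$ vanishes on a neighbourhood of $w$. Its mass at $w$ is $\sum_{w_n=w}d_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (2) is Lemma~\ref{lem:domain}, and part (3) follows from (1) and (2). By Lemma~\ref{lem:explicit} the series continues to $\D$. It remains to show that $B$ cannot be continued along a path leaving $\D$.

Suppose that it can, and let $s_0$ be the first point of the path outside $\D$. Then $s_0\in\partial\D\subseteq S'$ and $\Re s_0\geq\tau$. For every sufficiently small disc $U$ about $s_0$ we obtain a meromorphic function $H$ on $U$, with no pole except possibly $s_0$, which equals $B$ on a non-empty open set $V\subseteq(U\cap\D)\setminus S$. The hypothesis of the theorem gives $\tau>2\max(\sigma_1,\sigma_2)-1$. We may therefore assume that, for some $\eta>0$,
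\begin{equation}\label{eq:right}
\Re s\geq2\max(\sigma_1,\sigma_2)-1+2\eta\qquad(s\in U).
\end{equation}

Consider the pairs with $\rho+\rho'\in U$, and call $\max(\gamma,\gamma')$ the height of a pair. Since $\gamma+\gamma'$ is bounded, both $|\gamma|$ and $|\gamma'|$ differ from the height by $\Oh(1)$. By Lemma~\ref{lem:explicit} there are $\Oh(h\log^2h)$ pairs of height at most $h$. For pairs of large height, \eqref{eq:right} gives
\[
|\beta-\beta'|=2\max(\beta,\beta')-(\beta+\beta')\leq1-\eta.
\]
Apart from finitely many exceptions, a point $w\in S\cap U$ is represented only by pairs of large height. To these pairs we apply Lemma~\ref{lem:phase} with $y=\Im w$, writing first the zero of larger ordinate. Since $S\cap U$ is infinite, we conclude that
\begin{equation}\label{eq:nonzero}
C(w)\neq0\ \text{ for all but finitely many of the infinitely many }w\in S\cap U.
\end{equation}
We now show that, if $U$ is small enough, $C(w)=0$ for all $w\in S\cap U$ other than $s_0$. This contradicts \eqref{eq:nonzero}.

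Assume first that $\sigma_1>c_1$ or $\sigma_2>c_2$. Then $\tau>c_1+c_2$, and we may suppose that $\Re s>c_1+c_2+2\eta'$ on $U$ for some $\eta'>0$. In each of our pairs we then have $\beta>c_1+\eta'$ or $\beta'>c_2+\eta'$. For pairs of height at most $h$, there are $\Oh(h)$ choices for this zero by (A3), and $\Oh(\log h)$ choices for the other one. If we list the pairs by increasing height, the $n$-th pair therefore has height $\gg n/\log n$. By \eqref{eq:Stirling}, its coefficient $\Gamma(\rho)\Gamma(\rho')$ is $\ll\exp(-\delta n/\log n)$ for some $\delta>0$. The terms of $B$ with poles outside $U$ have a sum which is holomorphic on $U$. We subtract this sum from $H$ and apply Lemma~\ref{lem:unique}, which gives $C(w)=0$ for $w\neq s_0$.

Assume now that $\sigma_1=c_1$ and $\sigma_2=c_2$. By Lemma~\ref{lem:domain}, $\D$ is the half-plane $\Re s>\tau=c_1+c_2$. Thus $\Re s_0=\tau$, and $H=B$ on the right half of $U$. So $B$ has no pole there, and by \eqref{eq:nonzero} this half-disc contains only finitely many points of $S$. The set $S$ is symmetric about $\Re s=\tau$, so the same is true of the left half. After shrinking $U$, all of $S\cap U$ lies on the line $\Re s=\tau$. For $w\in S\cap U$ and small $\epsilon>0$ we then have $|w+\epsilon-w'|\geq\epsilon$ for every $w'\in S$. If $w\neq s_0$, dominated convergence gives
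\[
C(w)=\lim_{\epsilon\searrow0}\epsilon B(w+\epsilon)=\lim_{\epsilon\searrow0}\epsilon H(w+\epsilon)=0.\qedhere
\]
\end{proof}

We close this section with the two examples announced above. In both of them $F_1=F_2=F$, $c=1/2$ and $\theta=7/5$. Condition (A3) holds because a Dirichlet polynomial has $\Oh(T)$ zeros up to height $T$.

First let $F(s)=\zeta(s)(1-2^{\theta-s})(1-2^{1-\theta-s})$, so that $\sigma_F=\theta$. The sums of two zeros of the polynomial factor form a set without accumulation points. By RH for $\zeta$, all other sums have real part at most $\theta+1/2$. Hence $\D=\{\Re s>\theta+1/2\}$, which is the larger half-plane in Theorem~\ref{thm:main}(2).

Next let
\[
D(s)=4-(1+2^{\theta-s})(1+3^{\theta-s}),
\]
and let $F(s)$ be the multiple of $6^{-s}D(s)D(1-s)\zeta(s)$ with constant term $1$. Since $(2^\theta-1)(3^\theta-1)>4$, the zeros of $D$ satisfy $0<\beta\leq\theta$, and the only one with $\beta=\theta$ is $\theta$ itself. Choose $T_n\to\infty$ with $2^{iT_n},3^{iT_n}\to1$. Then $D(s+iT_n)\to D(s)$ locally uniformly, and Hurwitz's theorem gives zeros $\rho_n$ with $\rho_n-iT_n\to\theta$. Thus $\sigma_F=\theta$, and the sums $\rho_n+\bar\rho_n<2\theta$ accumulate at $2\theta$.

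Conversely, suppose that $\rho_n+\rho_n'\to2\theta+iy$. Then $\beta_n,\beta_n'\to\theta$, and the equation $D=0$ forces $p^{i\gamma_n},p^{i\gamma_n'}\to1$ for $p=2,3$. Hence $2^{iy}=3^{iy}=1$, that is, $y=0$. So $\D$ contains every point of the line $\Re s=2\theta$ except $2\theta$. In particular, $\D$ is not a half-plane, and the smaller half-plane in Theorem~\ref{thm:main}(2) cannot be replaced by a larger one.

\section{Proof of Theorem~\ref{thm:many}}

We begin with part (1). The pole at $b$ contributes a term $\kappa t^{-b}$ with $\kappa>0$ to \eqref{eq:explicit}. Since $\Theta>0$ and the poles of $F'/F$ are simple, we have $E_F(t)=\kappa t^{-b}+g(t)$ with $g(t)\ll t^{-\Theta}$. By \eqref{eq:Mellin}, the function $\Gamma(s)\Phi(s;F,\dots,F)$ differs by an entire function from
\[
\sum_{k=0}^r\binom rk\kappa^{r-k}\M(g^k)\big(s-(r-k)b\big).
\]
By Lemma~\ref{lem:explicit} and \eqref{eq:mero}, the terms $k=0,1$ are meromorphic on $\C$, and so is $\M(g^2)-B$. By Theorem~\ref{thm:main}, the term $k=2$ thus has the domain of meromorphic continuation $\D(F,F)+(r-2)b$. It suffices to show that the remaining terms are meromorphic in an open half-plane containing the closure of this domain.

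Let $k\geq3$ and $\epsilon>0$. In \eqref{eq:explicit} we move the finitely many zeros with $\beta>\sigma_F+\epsilon$ into the elementary part. This gives $g=P-Z+\Oh(t^N)$, where $P$ is elementary, $Z$ is a subseries of $Z_F$, both are $\Oh(t^{-\Theta})$, and also $Z\ll t^{-\sigma_F-\epsilon}$. For large $N$ it follows that
\[
g^k=P^k-kP^{k-1}Z+\Oh\big(t^{-2\sigma_F-2\epsilon-(k-2)\Theta}\big).
\]
By \eqref{eq:mero}, and since $\epsilon$ is arbitrary, the $k$-th term is meromorphic in
\[
\Re s>(r-2)b+2\sigma_F-(k-2)(b-\Theta).
\]
As $b-\Theta>\sigma_F-c\geq0$, the right-hand side is less than $(r-2)b+\sigma_F+c$. In view of Lemma~\ref{lem:domain}, this proves part (1).

For part (2) put $b=\sum b_j$ and $\tau=b-\delta_1-\delta_2$. Now $E_j(t)=\kappa_jt^{-b_j}+g_j(t)$ with $\kappa_j>0$ and $g_j(t)\ll t^{-c_j}$. We expand $E_1\cdots E_r$. The term in which $g_j$ is chosen exactly for $j\in J$ is $\Oh(t^{-b+\sum_{j\in J}\delta_j})$. If $|J|\leq1$, its transform is meromorphic on $\C$. If $\sum_{j\in J}\delta_j>\delta_1+\delta_2$, its transform is holomorphic in an open half-plane containing $\Re s\geq\tau$.

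There remain the sets $J=\{i,j\}$ with $\delta_i+\delta_j=\delta_1+\delta_2$. By Lemma~\ref{lem:explicit}, there are constants $\alpha_{ij}>0$ and $\eta>0$ such that
\begin{equation}\label{eq:mixed}
\Gamma(s)\Phi(s)=\sum_{\{i,j\}}\alpha_{ij}\sum_{\rho,\rho'}\frac{\Gamma(\rho)\Gamma(\rho')}{s-(\rho+\rho'+b-b_i-b_j)}+M(s),
\end{equation}
where $\{i,j\}$ runs over these sets, $\rho$ and $\rho'$ run over the non-trivial zeros of $F_i$ and $F_j$, and $M$ is meromorphic in $\Re s>\tau-\eta$.

All non-trivial zeros of $F_j$ have real part $c_j$. So the points $w=\rho+\rho'+b-b_i-b_j$ all lie on $\Re s=\tau$, and $\Phi$ is meromorphic to the right of this line. By Lemma~\ref{lem:domain}, the points coming from $F_1,F_2$ are already dense on the line.

Let $C(w)$ be the total coefficient of $1/(s-w)$ in the sum in \eqref{eq:mixed}. On a bounded segment of the line, all but finitely many $w$ are represented only by pairs of large height. Every pair representing $w$ has $\gamma+\gamma'=\Im w$ and $|\beta-\beta'|=|c_i-c_j|<1/2$. Lemma~\ref{lem:phase}, with the weights $\alpha_{ij}$, therefore shows that $C(w)\neq0$ with finitely many exceptions on the segment. If $w$ is not a pole of $M$, dominated convergence gives
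\[
\lim_{\epsilon\searrow0}\epsilon\Phi(w+\epsilon)=C(w)/\Gamma(w).
\]
This limit is thus non-zero for a dense set of $w$. Hence $\Phi$ has no meromorphic continuation to any point of the line.\qed

\section{Proof of Theorem~\ref{thm:error}}

All functions in this section vanish for negative arguments, and $\one$ is the indicator function of $[0,\infty)$. Put $\Delta(x)=\sum_{n\leq x}\Lambda(n)-x$ for $x\geq0$. We use three consequences of RH, valid for $x\geq2$ and $1\leq h\leq x$:
\begin{gather}
\int_0^x\Delta(t)^2\,dt\ll x^2,\label{eq:Cramer}\\
\int_0^x\big(\Delta(t+h)-\Delta(t)\big)^2\,dt\ll hx\log^2x,\label{eq:SV}\\
\Delta_2(x)\ll x\log^3x.\label{eq:LZ}
\end{gather}
They are due to Cram\'er (see \cite[Theorem 13.5]{MV}), to Saffari and Vaughan \cite{SV}, and to Languasco and Zaccagnini \cite{LZ}.

Consider the convolution operators
\[
Iu(x)=\int_0^xu(t)\,dt,\qquad Lu(x)=\sum_{n\leq x}\Lambda(n)u(x-n)-Iu(x).
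\]
They commute, and for $a\geq0$ each of them maps a function of size $\Oh((1+x)^a)$ to one of size $\Oh((1+x)^{a+1})$. We have $L\one=\Delta$, $ILu=\Delta*u$ and
\begin{equation}\label{eq:binom}
\sum_{n\leq x}G_r(n)=(I+L)^r\one(x)=\sum_{k=0}^r\binom rkI^{r-k}L^k\one(x).
\end{equation}
The term $k=0$ is $x^r/r!$. By the explicit formula
\[
I\Delta(x)=-\sum_\rho\frac{x^{\rho+1}}{\rho(\rho+1)}+\Oh(1+x),
\]
the term $k=1$ is $H_r(x)+\Oh(x^{r-1})$. In particular $I\Delta(x)\ll x^{3/2}$, and \eqref{eq:LZ} gives $L^2\one(x)\ll x\log^3x$. From \eqref{eq:Cramer} and the Cauchy--Schwarz inequality we obtain
\begin{equation}\label{eq:IL2}
IL^2\one(x)=(\Delta*\Delta)(x)\ll x^2.
\end{equation}
Applying $r-3$ further operators, we see that the terms with $2\leq k<r$ in \eqref{eq:binom} are $\Oh(x^{r-1})$. The same follows for $k=r$ once we know that $v=L^3\one$ satisfies $v(x)\ll x^2$.

Let $x$ be large and $h=\log^8x$. Since $Iv=\Delta*L^2\one$, the estimate \eqref{eq:SV} gives
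\[
\int_x^{x+h}v(y)\,dy\ll x\log^3x\int_{-h}^x|\Delta(t+h)-\Delta(t)|\,dt\ll x^2h^{1/2}\log^4x=x^2h.
\]
So the mean of $v$ over $[x,x+h]$ is $\Oh(x^2)$, and it suffices to prove that $v(y)-v(x)\ll x^2$ for $y$ in this interval. By \eqref{eq:binom} with $r=3$, \eqref{eq:IL2} and the bound for $I\Delta$, we have
\begin{equation}\label{eq:increment}
v(y)-v(x)=\sum_{x<n\leq y}G_3(n)-\frac{x^2}2(y-x)+\Oh(x^2).
\end{equation}
Vinogradov's theorem \cite[Chapter 26]{Da} gives
\[
G_3(n)=\frac{n^2}2\mathfrak S(n)+\Oh\Big(\frac{n^2}{\log^8n}\Big),\qquad\mathfrak S(n)=\sum_{q=1}^\infty\frac{\mu(q)c_q(n)}{\varphi(q)^3}\ll1,
\]
where $c_q(n)=\sum_{d\mid(q,n)}d\mu(q/d)$ is Ramanujan's sum. For $q>1$, the sum of $c_q(n)$ over any interval is $\Oh(\sum_{d\mid q}d)$. Since $\sum_q\varphi(q)^{-3}\sum_{d\mid q}d$ converges, we get $\sum_{x<n\leq y}\mathfrak S(n)=y-x+\Oh(1)$. Hence the right-hand side of \eqref{eq:increment} is $\Oh(x^2)$, and the theorem is proved.\qed

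\end{document}
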